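\documentclass[10pt,a4paper,reqno]{article}

\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\abs}[1]{\left\vert #1\right\vert}
\newcommand{\nr}[1]{\left\Vert #1\right\Vert}
\newcommand{\innp}[2]{\left\langle #1,#2\right\rangle}
\newcommand{\jap}[1]{\left\langle #1\right\rangle}
\newcommand{\limh}{\xrightarrow[h\to0]{}}
\newcommand{\Op}{\mathrm{Op}_h}
\newcommand{\Opw}{\mathrm{Op}_h^w}
\newcommand{\G}{\Gamma}
\newcommand{\Sc}{\mathcal S}
\newcommand{\Uc}{\mathcal U}
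\newcommand{\Rc}{\mathcal R_h}
\newcommand{\test}{C_0^\infty(\R^{2n})}
\newcommand{\step}[1]{\par\smallskip\noindent{\bf #1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\divg}{div}

\begin{document}

\title{Semiclassical measure for the dissipative Helmholtz equation: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Royer's theorem on the high frequency limit of the dissipative Helmholtz equation with a source concentrating on a bounded submanifold. The assumptions are the original ones: both parts of the potential are of long range, and trapped trajectories are allowed if they are damped. We use neither a WKB approximation nor a parametrix at infinity. The source term of the Liouville equation is computed by means of a local time operator, and the waves which come back to the source do not modify it because two measures are mutually singular.
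\end{abstract}

\tableofcontents

\section{Introduction and statement of the result}

This paper is about the limit $h\to0$ in the Helmholtz equation on $\R^n$, $n\geq1$:
\begin{equation}\label{helmholtz}
(H_h-E_h)u_h=S_h,\qquad H_h=-h^2\Delta+V_1(x)-ihV_2(x).
\end{equation}
Here $u_h$ is a wave of wavelength $h$ emitted by the source $S_h$, refracted by $V_1$ and absorbed by $V_2\geq0$. Geometrical optics predicts that its energy leaves the source along the normal rays and is then transported and damped by the classical flow.

For a point source this question goes back to J.-D.~Benamou, F.~Castella, T.~Katsaounis and B.~Perthame \cite{bckp} (see also \cite{castella}). Sources carried by submanifolds were considered in \cite{cpr,wz}. J.-F.~Bony \cite{bony} treated a point source at any non-trapping energy, provided that almost no ray returns to the source, and showed that such a condition is needed. J.~Royer \cite{royer} then proved the theorem we are interested in, which allows a variable absorption, damped trapped trajectories and any bounded submanifold.

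Royer's proof follows the method of Bony. The solution is truncated to finite times and decomposed into lagrangian distributions. This requires a WKB approximation and, near the source, a dyadic analysis of a degenerating stationary phase. Large times are controlled with a dissipative Egorov theorem and an Isozaki--Kitada parametrix with time-dependent amplitudes. The extensions \cite{royer14,royer15} rely on the same scheme, and we know of no other proof. Our purpose is to show that none of these constructions is necessary.

\medskip

We now give the assumptions, which are those of \cite{royer}. The potentials are smooth and real, $V_2\geq0$, and for some $\rho\in\,]0,1]$ we have:
\begin{equation}\label{decay}
\abs{\partial^\alpha V_j(x)}\leq C_\alpha\jap x^{-\rho-\abs\alpha},\qquad j=1,2,\quad\alpha\in\N^n.
\end{equation}
Let $p(x,\xi)=\abs\xi^2+V_1(x)$ and let $\phi^t(w)=(\bar x(t,w),\bar\xi(t,w))$ be the flow of $H_p=2\xi\cdot\partial_x-\nabla V_1\cdot\partial_\xi$. The energies satisfy $\Im E_h\geq0$ and $E_h=E_0+hE_1+o(h)$, where $E_0>0$ is such that:
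\begin{equation}\label{damping}
\text{every trajectory of energy $E_0$ bounded for $t\in\R$ meets }\{V_2>0\}.
\end{equation}

We denote by $\nr u_\delta=\Vert\jap x^\delta u\Vert_{L^2}$ the norm of $L^{2,\delta}$. The outgoing solution is defined by the limiting absorption principle of \cite{lap} (theorem 3.2 of the arXiv version): under \eqref{decay} and \eqref{damping}, for any $\alpha>\frac12$ there are $C,h_0>0$ and a neighborhood $I$ of $E_0$ such that
\begin{equation}\label{resolvent}
\nr{(H_h-E)^{-1}}_{L^{2,\alpha}\to L^{2,-\alpha}}\leq\frac Ch\qquad\text{for }h\in\,]0,h_0],\ \Re E\in I,\ \Im E>0,
\end{equation}
and the resolvent has a limit in this norm when $\Im E\to0^+$. We set $\Rc=(H_h-(E_h+i0))^{-1}$.

Let $\G\subset\R^n$ be a bounded submanifold of dimension $d\in\{0,\dots,n-1\}$ on which $V_1<E_0$, and let $\sigma$ be its surface measure. Given $A\in C_0^\infty(\G)$ and $S$ in the Schwartz space $\Sc(\R^n)$, the source and the solution are:
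\[
S_h(x)=h^{\frac{1-n-d}2}\int_\G A(z)\,S\Big(\frac{x-z}h\Big)\,d\sigma(z),\qquad u_h=\Rc S_h.
\]
Let $N\G$ be the normal bundle of $\G$ and $N_E\G=N\G\cap p^{-1}(\{E_0\})$. The fibers of $N_E\G\to\G$ are spheres. We endow $N_E\G$ with the measure $d\tilde\sigma=d\omega(\xi)\,d\sigma(z)$, where $d\omega$ is the euclidean measure on these spheres (the counting measure if $d=n-1$). This is the riemannian measure of \cite{royer}, since the metric used there makes $N_E\G\to\G$ a riemannian submersion and is euclidean on the fibers. Finally we assume that almost no normal ray comes back normally:
\begin{equation}\label{no-return}
\tilde\sigma(\Phi_0)=0,\qquad\Phi_0=\{w\in N_E\G:\exists t>0,\ \phi^t(w)\in N_E\G\}.
\end{equation}

We write $\Opw$ and $\Op$ for the Weyl and standard quantizations, and $\hat S(\xi)=\int e^{-iy\cdot\xi}S(y)\,dy$. The total absorption, the emitted measure and the incoming regions are:
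\begin{gather*}
\gamma=\Im E_1+V_2\geq0,\qquad\nu=\pi(2\pi)^{d-n}\abs{A(z)}^2\abs\xi^{-1}\vert\hat S(\xi)\vert^2\,\tilde\sigma,\\
\G_-(R,-\beta)=\{(x,\xi)\in\R^{2n}:\abs x>R,\ x\cdot\xi<-\beta\abs x\abs\xi\}.
\end{gather*}

\begin{theorem}[Royer \cite{royer}]\label{main}
There is a nonnegative Radon measure $\mu$ on $\R^{2n}$ such that:
\[
\forall q\in\test,\qquad\innp{\Opw(q)u_h}{u_h}\limh\int q\,d\mu.
\]
It is the only Radon measure with the following properties:
\begin{enumerate}[(i)]
\item $\supp\mu\subset p^{-1}(\{E_0\})$.
\item For each $\beta\in\,]0,1[$ there is $R\geq0$ such that $\mu=0$ on $\G_-(R,-\beta)$.
\item $(H_p+2\gamma)\mu=\nu$, that is $\int(-H_p+2\gamma)q\,d\mu=\int q\,d\nu$ for all $q\in\test$.
\end{enumerate}
It is given by:
\begin{equation}\label{formula}
\int q\,d\mu=\int_0^\infty\!\!\int q_t\,d\nu\,dt,\qquad\text{where }q_t=(q\circ\phi^t)\exp\Big(-2\int_0^t\gamma\circ\phi^s\,ds\Big).
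\end{equation}
\end{theorem}

Apart from the limiting absorption principle, which is needed to define $u_h$ and is also the starting point of \cite{royer}, we only use the textbook facts recalled in section \ref{sec-calculus}. Note that \eqref{resolvent} only gives $u_h=O(h^{-1/2})$, so even the boundedness of $u_h$ has to be proved.

\medskip

Let us describe the argument. To get (iii) we have to find the limit of $2h^{-1}\Im\innp{\Opw(q)u_h}{S_h}$. Let $\theta$ be the time elapsed along a trajectory since its closest approach to $\G$, and $\Theta=\Opw(\theta)$. The source is concentrated where $\Theta=O(h)$, and after a short time $t$ it is concentrated where $\Theta=t+O(h)$. Its correlation in time is therefore $O(h^2/t^2)$. This provides two local solutions $u_h^+$ and $u_h^-$, bounded in $L^2$, whose measures live on the rays which leave the source and on the rays which reach it. Up to cut-offs we have $u_h=u_h^++v_h$, and $u_h^+$ produces exactly $\nu$. In the contribution of $v_h$ we express the source in terms of $u_h^-$. By \eqref{no-return} the measures of $v_h$ and $u_h^+$ are singular with respect to that of $u_h^-$, so this contribution vanishes.

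Several ideas come from earlier work. Truncated time integrals of the propagator are used for this problem in \cite{castella,bony}. That an exact time operator forces the decay of correlations is due to M.~Miyamoto \cite{miyamoto} and A.~Arai \cite{arai}; we use a microlocal version of this fact. The orthogonality of families with mutually singular measures is classical (see \cite{gerard}). The use we make of it is close to the work of Y.~Canzani and J.~Galkowski \cite{cg}, where averages of eigenfunctions over a submanifold are shown to be small under a singularity condition on the defect measure. In the incoming region we use a positive commutator in the manner of \cite{melrose,vz}. The elementary facts about the flow at infinity, and about the size and microsupport of $S_h$, are adapted from \cite{royer,royer14,royer15} and proved again here. We do not recover the lagrangian description of $u_h$ or the $O(h^\infty)$ incoming estimate of \cite{royer}, which are not part of the theorem.

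Section \ref{sec-prelim} contains the preliminaries, and the local solutions are studied in section \ref{sec-local}. The theorem is proved in section \ref{sec-proof}, except for the estimate in the incoming region, which is the subject of section \ref{sec-incoming}.

\section{Preliminary results}\label{sec-prelim}

Scalar products are linear on the left. We set $\G_0=\supp A$, and we denote by $N\G_0$ and $N_0$ the parts of $N\G$ and $N_E\G$ above $\G_0$. Thus $N_0$ is compact and carries $\nu$. We also write:
\[
P=-h^2\Delta+V_1-E_0,\qquad U(t)=e^{-itP/h},\qquad H_h-E_h=P-hW_h.
\]
The group $U(t)$ is unitary, and $W_h$ converges uniformly to $W=E_1+iV_2$. We fix $R_0>0$ such that:
\begin{equation}\label{R0}
2\abs{V_1(x)}+\abs{x\cdot\nabla V_1(x)}\leq E_0/2\qquad\text{for }\abs x\geq R_0.
\end{equation}
Since $(H_h-E_h-i\varepsilon)^{-1}(H_h-E_h)\varphi=\varphi+i\varepsilon(H_h-E_h-i\varepsilon)^{-1}\varphi$, estimate \eqref{resolvent} gives:
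\begin{equation}\label{left-inverse}
\forall\varphi\in\Sc(\R^n),\qquad\Rc(H_h-E_h)\varphi=\varphi.
\end{equation}

\subsection{Symbolic calculus and semiclassical measures}\label{sec-calculus}

Let $\Sc_\delta$ be the class of symbols such that $\vert\partial_x^\alpha\partial_\xi^\beta a\vert\leq C_{\alpha,\beta}\jap x^{\delta-\abs\alpha}$. This is the Kohn--Nirenberg class with $x$ and $\xi$ exchanged. We denote by $\Psi_\delta$ (respectively $\Psi$) the set of families $\Opw(a_h)$ with $a_h$ bounded in $\Sc_\delta$ (respectively in $\Sc(\R^{2n})$). We use the following facts (see \cite[chapters 4, 5 and 9]{zworski}). The estimates are uniform for symbols in bounded sets.

\begin{enumerate}[(a)]
\item Elements of $\Psi_\delta$ preserve $\Sc(\R^n)$ and are uniformly bounded from $L^{2,s}$ to $L^{2,s-\delta}$. For $a\in\Sc_\delta$ and $b\in\Sc_{\delta'}$ we have $\Op(a)-\Opw(a)\in h\Psi_{\delta-1}$ and:
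\begin{gather*}
\Opw(a)\Opw(b)-\Opw(ab)\in h\Psi_{\delta+\delta'-1},\\
\tfrac ih[\Opw(a),\Opw(b)]-\Opw(\{a,b\})\in h^2\Psi_{\delta+\delta'-3}.
\end{gather*}
\item Elements of $\Psi$ map $\Sc'(\R^n)$ to $\Sc(\R^n)$. If one of $a,b$ is in $\Sc(\R^{2n})$ and all the derivatives of the other grow at most like a fixed polynomial, the two remainders above are in $h\Psi$ and $h^2\Psi$. A product of such operators is in $h^N\Psi$ for all $N$ if one symbol has compact support and another vanishes near this support.
\item (Sharp G\aa rding inequality.) If $0\leq a\in\Sc_{-1}$ then $\innp{\Opw(a)v}v\geq-Ch\nr v_{-1}^2$.
\item If $v_h$ is bounded in $L^{2,-1}$, any sequence $h\to0$ has a subsequence along which $\innp{\Opw(q)v_h}{v_h}\to\int q\,dm$ for all $q\in\test$, where $m$ is a nonnegative Radon measure. We then say that $v_h$ has measure $m$.
\end{enumerate}
By (b), the derivative of $U(-s)\Opw(q\circ\phi^{t-s})U(s)$ in $s$ is $O(h^2)$. This gives Egorov's theorem in the following form: for $q\in\test$ and bounded $t$, in operator norm on $L^2$,
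\begin{equation}\label{egorov}
U(-t)\Opw(q)U(t)=\Opw(q\circ\phi^t)+O(h^2).
\end{equation}

\begin{lemma}\label{orthogonal}
Let $v_h^1,v_h^2$ be bounded in $L^{2,-1}$, with mutually singular measures $m_1,m_2$. Then $\innp{\Opw(a)v_h^1}{v_h^2}\to0$ for all $a\in\test$.
\end{lemma}

\begin{proof}
We have $\Vert\Opw(a)v_h^j\Vert_1^2\to\int\jap x^2\abs a^2dm_j$, and likewise for $\bar a$. Hence:
\[
\limsup\abs{\innp{\Opw(a)v_h^1}{v_h^2}}\leq C\nr{\jap xa}_{L^2(m_j)},\qquad j=1,2.
\]
Let $B$ be a Borel set which carries $m_2$ and has $m_1(B)=0$. We apply this bound to $\eta a$ with $j=1$ and to $(1-\eta)a$ with $j=2$, and we let $\eta\in\test$ tend to $\mathbf 1_B$ in $L^2\big(\jap x^2\abs a^2(m_1+m_2)\big)$.
\end{proof}

Now assume that $(H_h-E)v=hg$, and set $\gamma_E=V_2+h^{-1}\Im E$. Then $Pv=(\Re E-E_0)v+ih\gamma_Ev+hg$. For a selfadjoint $Q$ we have $\innp{-\frac ih[P,Q]v}v=\frac2h\Im\innp{Qv}{Pv}$, so that:
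\begin{equation}\label{commutator}
\innp{-\tfrac ih[P,Q]v}v+2\Re\innp{Qv}{\gamma_Ev}=2\Im\innp{Qv}g.
\end{equation}
This computation is valid if $Q\in\Psi$ and $v,g\in L^{2,-1}$. It is also valid if $v\in H^2$ and $Q$ is bounded on $L^2$ and preserves $H^2$.

\begin{lemma}\label{flux}
Let $v_h$ be bounded in $L^{2,-1}$ with measure $m$, and assume that $(H_h-E_h)v_h=hg_h$ goes to $0$ in $L^2$. Then $\supp m\subset p^{-1}(\{E_0\})$, and for real $q\in\test$:
\[
\int(-H_p+2\gamma)q\,dm=\lim2\Im\innp{\Opw(q)v_h}{g_h}.
\]
\end{lemma}

\begin{proof}
We have $\int(p-E_0)q\,dm=\lim\innp{\Opw(q)(H_h-E_h)v_h}{v_h}=0$. The second statement is the limit of \eqref{commutator} for $Q=\Opw(q)$ and $E=E_h$.
\end{proof}

\subsection{The damped Liouville equation}

\begin{proposition}\label{transport}
Let $m$ and $\lambda$ be Radon measures, not necessarily nonnegative, with $(H_p+2\gamma)m=\lambda$. Assume that $m$ is supported in $p^{-1}(\{E_0\})$ and vanishes on $\G_-(R,-\frac12)$ for some $R$. Then for any bounded Borel function $q$ with compact support, and with $q_t$ as in \eqref{formula}:
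\[
\int q\,dm=\lim_{T\to+\infty}\int_0^T\!\!\int q_t\,d\lambda\,dt.
\]
\end{proposition}

\begin{proof}
{\bf 1.} If $q\in\test$ then $\partial_tq_t=(H_p-2\gamma)q_t$, and hence:
\[
\int q\,dm=\int q_T\,dm+\int_0^T\!\!\int q_t\,d\lambda\,dt.
\]
This is an equality between Radon measures, so it extends to the Borel functions of the statement. We prove that $\int q_T\,dm\to0$ by dominated convergence. By \eqref{R0}, trajectories of energy $E_0$ satisfy:
\begin{equation}\label{convex}
\partial_t^2\abs{\bar x}^2=8E_0-8V_1(\bar x)-4\bar x\cdot\nabla V_1(\bar x)\geq6E_0\qquad\text{when }\abs{\bar x}\geq R_0.
\end{equation}

\step{2.} Let $r\geq\max(R,R_0)$ be such that $\supp q\subset\{\abs x<r\}$. Let $w=(x,\xi)\notin\G_-(R,-\frac12)$ have energy $E_0$, with $\abs x\geq2r$. Then $\abs\xi^2\leq2E_0$. For $t\geq0$, as long as $\abs{\bar x}$ remains at least $r$, \eqref{convex} gives:
\[
\abs{\bar x(t,w)}^2\geq\abs x^2-2\sqrt{2E_0}\abs xt+3E_0t^2\geq\tfrac13\abs x^2>r^2.
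\]
So this holds for all $t\geq0$, and $q_T(w)=0$. Thus, $\abs m$-almost everywhere, $\abs{q_T}$ is bounded by $\sup\abs q$ times the indicator function of the compact set $\{p=E_0,\abs x\leq2r\}$.

\step{3.} It remains to see that $q_T(w)\to0$ when $p(w)=E_0$. If the forward trajectory of $w$ is unbounded, it goes to infinity by \eqref{convex} and $q_T(w)=0$ for large $T$. If it is bounded, we claim that $\int_0^\infty V_2(\bar x(t,w))\,dt=+\infty$, which is enough. Otherwise the Lipschitz function $t\mapsto V_2(\bar x(t,w))$ would go to $0$. Then $V_2$ would vanish on the $\omega$-limit set of $w$. This set is nonempty, compact and invariant, which contradicts \eqref{damping}.
\end{proof}

\subsection{A time function around $\G$}

Let $X\in C_0^\infty(\R^n,\R^n)$ be equal to $x-\Pi(x)$ near $\G_0$, where $\Pi(x)$ is the point of $\G$ closest to $x$. For $(z,\xi)\in N\G_0$ we have $X(z)=0$ and $X'(z)\xi=\xi$. Hence $b(x,\xi)=X(x)\cdot\xi$ satisfies:
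\[
b=0\quad\text{and}\quad H_pb=2\abs\xi^2>0\qquad\text{on }N_0.
\]

\begin{lemma}\label{clock}
There exist $\tau>0$, an open neighborhood $\Uc\subset\{\xi\neq0\}$ of $N_0$ and a real $\ell\in\test$ such that $\theta=\ell b$ satisfies:
\[
\abs\theta<\tau/2\quad\text{and}\quad\theta\circ\phi^t=\theta+t\qquad\text{on }\Uc,\text{ for }\abs t\leq\tau.
\]
In particular $\phi^{\pm\tau}(\Uc)\cap\Uc=\emptyset$.
\end{lemma}

\begin{proof}
We choose $\tau$ such that $H_pb>0$ on $\phi^s(N_0)$ for $\abs s\leq3\tau$. Let $\Omega$ be the open set of points $w$ such that $s\mapsto b(\phi^s(w))$ has a positive derivative on $[-2\tau,2\tau]$ and a zero in $]-2\tau,2\tau[$. We denote this zero by $-\theta_0(w)$. The function $\theta_0$ is smooth on $\Omega$ by the implicit function theorem, and:
\[
b(w)=\theta_0(w)\int_0^1(H_pb)\big(\phi^{-r\theta_0(w)}(w)\big)\,dr.
\]
Thus $\theta_0=\ell_0b$ with $\ell_0\in C^\infty(\Omega)$. The compact set $\bigcup_{\abs t\leq\tau}\phi^t(N_0)$ is contained in $\Omega$, and we take $\ell\in C_0^\infty(\Omega)$ equal to $\ell_0$ near this set. For $w$ close enough to $N_0$ and $\abs t\leq\tau$ we have $\abs{\theta_0(w)}<\tau/2$ and $\theta=\theta_0$ at $\phi^t(w)$. Moreover $\theta_0(\phi^t(w))=\theta_0(w)+t$ by uniqueness of the zero.
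\end{proof}

\subsection{The source term}

Let $L=X\cdot\nabla$. We consider on $N\G$ the measure
\[
d\kappa=(2\pi)^{d-n}\abs{A(z)}^2\vert\hat S(\xi)\vert^2\,d\xi\,d\sigma(z),
\]
where $d\xi$ is the Lebesgue measure on $N_z\G$.

\begin{proposition}\label{source}
For all $k\geq0$ we have $\Vert L^kS_h\Vert_1=O(\sqrt h)$. Moreover $h^{-1/2}S_h$ has measure $\kappa$ as $h\to0$.
\end{proposition}

\begin{proof}
{\bf 1.} Since $\G_0$ is a compact subset of a submanifold, we have $\sigma(\G_0\cap B(x,r))\leq Cr^d$ for all $x$ and $r$. Summing over the radii $r=2^jh$ we get:
\begin{equation}\label{volume}
\int_{\G_0}\jap{(x-z)/h}^{-d-1}d\sigma(z)\leq Ch^d.
\end{equation}
Let $z\in\G_0$. In the variable $y=(x-z)/h$ we have $L=h^{-1}X(z+hy)\cdot\nabla_y$. As $X(z)=0$, the coefficients are $O(\abs y)$ and their derivatives are bounded, uniformly in $z$ and $h$. So $L^kS_h$ has the same form as $S_h$, with a profile which depends on $(z,h)$ but is bounded in $\Sc(\R^n)$. The Cauchy--Schwarz inequality, \eqref{volume} and $\jap x\leq C\jap y$ give:
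\[
\jap x^2\vert L^kS_h(x)\vert^2\leq Ch^{1-n}\int_{\G_0}\jap{(x-z)/h}^{-n-1}d\sigma(z).
\]
The integral in $x$ of the right-hand side is $O(h)$.

\step{2.} Let $q\in\test$. The operator $\Op(q)$ maps $S((\cdot-z)/h)$ to $F_{z,h}((\cdot-z)/h)$, where:
\[
F_{z,h}(y)=(2\pi)^{-n}\int e^{iy\cdot\xi}q(z+hy,\xi)\hat S(\xi)\,d\xi.
\]
We have $F_{z,h}=F_{z,0}+O(h)$ in $\Sc(\R^n)$, uniformly in $z$. With the estimate of step 1 we obtain:
\[
h^{-1}\innp{\Opw(q)S_h}{S_h}=\int_\G A(z)\left(h^{-d}\int_\G\overline{A(z')}\,K_z\Big(\frac{z'-z}h\Big)\,d\sigma(z')\right)d\sigma(z)+O(h),
\]
where
\[
K_z(\eta)=\int F_{z,0}(y)\overline{S(y-\eta)}\,dy=(2\pi)^{-n}\int e^{i\eta\cdot\xi}q(z,\xi)\vert\hat S(\xi)\vert^2d\xi.
\]
The functions $K_z$ are bounded in $\Sc(\R^n)$, so the quantity in parentheses is uniformly bounded by \eqref{volume}. After rescaling by $h$ in a chart centered at $z$, we see that it converges to:
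\[
\overline{A(z)}\int_{T_z\G}K_z(\eta)\,d\eta=(2\pi)^{d-n}\,\overline{A(z)}\int_{N_z\G}q(z,\xi)\vert\hat S(\xi)\vert^2d\xi.
\]
The last equality is Fourier inversion on $T_z\G$. We conclude by dominated convergence.
\end{proof}

From now on we fix real functions $\chi,\zeta\in C_0^\infty(\Uc)$ with $\chi=1$ near $N_0$ and $\zeta=1$ near $\supp\chi$, and we set:
\[
f_h=h^{-1/2}\Opw(\chi)S_h,\qquad\tilde u_h=\sqrt h\,\Rc f_h,\qquad Z=\Opw(\zeta).
\]
The family $f_h$ is bounded in $L^{2,1}$ and has measure $\chi^2\kappa$.

\begin{proposition}\label{localization}
We have $\nr{u_h-\tilde u_h}_{-1}=O(\sqrt h)$.
\end{proposition}

\begin{proof}
Let $\psi\in C_0^\infty(\R)$ be equal to $1$ near $E_0$. We write $1-\chi=(p-E_0)a_1+a_2$ with $a_2=(1-\chi)\psi(p)$, so that $a_2$ and $\jap\xi^2a_1$ belong to $\Sc_0$. If $\supp\psi$ is small enough, then $\supp a_2$ does not meet $N\G_0$. We have:
\[
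\Op(a_2)S_h(x)=\frac{h^{\frac{1-n-d}2}}{(2\pi)^n}\int_\G\int_{\R^n}e^{\frac ih(x-z)\cdot\xi}a_2(x,\xi)\hat S(\xi)A(z)\,d\xi\,d\sigma(z).
\]
The variables $(z,\xi)$ stay in a compact set, and the phase is stationary in $(z,\xi)$ only if $x=z$ and $\xi\in N_z\G$. Its gradient is therefore at least $c\jap x$ on the support of the amplitude, while all its derivatives are $O(\jap x)$. Integrations by parts show that $\Op(a_2)S_h(x)=O(h^N\jap x^{-N})$ for all $N$. On the other hand, applying $H_h-E_h$ under the integral sign gives $(H_h-E_h)\Op(a_1)-\Op((p-E_0)a_1)\in h\Psi_0$. Hence:
\[
S_h=\sqrt hf_h+(H_h-E_h)\Op(a_1)S_h+O(h^{3/2})\qquad\text{in }L^{2,1}.
\]
We apply $\Rc$ and use \eqref{resolvent}, \eqref{left-inverse} and $\nr{S_h}_1=O(\sqrt h)$.
\end{proof}

\section{Near the source}\label{sec-local}

\subsection{Correlations for small times}

The main estimate of the paper concerns the function:
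\[
k_h(q,s)=\innp{\Opw(q)U(hs)f_h}{f_h}.
\]

\begin{proposition}\label{correlation}
\begin{enumerate}[(i)]
\item For $q=1$, and uniformly for $q$ in a bounded subset of $\Sc(\R^{2n})$, we have $\abs{k_h(q,s)}\leq C\jap s^{-2}$ when $\abs s\leq\tau/h$.
\item For real $q\in\test$ and fixed $s$, $k_h(q,s)$ has a limit $k(q,s)$ as $h\to0$, and:
\[
\int_\R k(q,s)\,ds=2\Re\int_0^\infty k(q,s)\,ds=\int q\,d\nu.
\]
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\Theta=\Opw(\theta)$ and $\varphi_h=\Opw(\bar q)f_h$. Since $\theta=\ell b$ and $\Opw(b)=-ih(L+\frac12\divg X)$, we have $\Theta\in h(\Psi L+\Psi)$ and $[L,\Psi]\subset\Psi$. Hence $\Theta^j\Psi\subset h^j\sum_{k\leq j}\Psi L^k$, and proposition \ref{source} gives:
\begin{equation}\label{time0}
\Vert\Theta^jf_h\Vert+\Vert\Theta^j\varphi_h\Vert\leq Ch^j,\qquad j=0,1,2.
\end{equation}
Let $\abs t\leq\tau$. By \eqref{egorov} we have $U(-t)(\Theta-t)U(t)=\Opw(\theta\circ\phi^t-t)+O(h^2)$. This symbol is equal to $\theta$ on the neighborhood $\Uc$ of $\supp\chi$, so:
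\begin{equation}\label{timet}
\Vert(\Theta-t)^jU(t)f_h\Vert=\Vert\Theta^jf_h\Vert+O(h^2)\leq Ch^j,\qquad j=0,1,2.
\end{equation}
We now expand $t^2=(\Theta-(\Theta-t))^2$:
\begin{align*}
t^2\innp{U(t)f_h}{\varphi_h}={}&\innp{U(t)f_h}{\Theta^2\varphi_h}-2\innp{(\Theta-t)U(t)f_h}{\Theta\varphi_h}\\
&+\innp{(\Theta-t)^2U(t)f_h}{\varphi_h}.
\end{align*}
Each term on the right is $O(h^2)$ by \eqref{time0} and \eqref{timet}. With $t=hs$ this means that $s^2k_h(q,s)$ is bounded, and so is $k_h(q,s)$ itself.

(ii) By the symbolic calculus, the derivative of $\Opw(qe^{-is(p-E_0)})e^{isP}$ in $s$ is $O(h)$ for bounded $s$. Thus $\Opw(q)U(hs)=\Opw(qe^{-is(p-E_0)})+O(h)$ and:
\[
k_h(q,s)\limh\int e^{-is(p-E_0)}q\chi^2\,d\kappa=\int_\R e^{-isE}F(E)\,dE.
\]
Here we have used polar coordinates in $N_z\G$ and set:
\[
F(E)=(2\pi)^{d-n}\int_\G\abs{A(z)}^2\int_{\{\xi\in N_z\G:\ p(z,\xi)=E_0+E\}}(q\chi^2)(z,\xi)\,\vert\hat S(\xi)\vert^2\,\frac{d\omega(\xi)}{2\abs\xi}\,d\sigma(z).
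\]
As $\chi$ vanishes near $\{\xi=0\}$, we have $F\in C_0^\infty(\R)$. Hence $\int_\R k(q,s)\,ds=2\pi F(0)=\int q\,d\nu$. Finally $k(q,-s)=\overline{k(q,s)}$ since $F$ is real.
\end{proof}

\subsection{Forward and backward local solutions}

Let $I_+=[0,\tau]$ and $I_-=[-\tau,0]$. We define functions $u_h^\pm$ and measures $\mu^\pm$ by:
\[
u_h^\pm=\pm\frac i{\sqrt h}\int_{I_\pm}U(t)f_h\,dt,\qquad\int q\,d\mu^\pm=\int_{I_\pm}\int q\circ\phi^t\,d\nu\,dt.
\]

\begin{proposition}\label{local}
The family $u_h^\pm$ is bounded in $L^2$ and has measure $\mu^\pm$. Moreover:
\begin{equation}\label{local-eq}
h^{-1/2}f_h=h^{-1}PZu_h^\pm+i\Opw(H_p\zeta)u_h^\pm+O(\sqrt h)\qquad\text{in }L^{2,1},
\end{equation}
and for real $q\in\test$:
\begin{equation}\label{local-flux}
2\Im\big\langle\Opw(q)Zu_h^+,h^{-1/2}f_h\big\rangle\limh\int q\,d\nu.
\end{equation}
\end{proposition}

\begin{proof}
{\bf 1.} Let $q=1$ or let $q\in\test$ be real. We denote the two time variables by $t+hs$ and $t$. Then \eqref{egorov} gives:
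\[
\innp{\Opw(q)u_h^\pm}{u_h^\pm}=\int_{I_\pm}\int_\R\mathbf 1_{I_\pm}(t+hs)\,k_h(q\circ\phi^t,s)\,ds\,dt+O(h).
\]
The integrand vanishes unless $\abs s\leq\tau/h$, so it is $O(\jap s^{-2})$ by proposition \ref{correlation}. For $q=1$ this proves that $u_h^\pm$ is bounded. For $q\in\test$, dominated convergence gives the limit $\int q\,d\mu^\pm$.

\step{2.} Since $PU(t)=ih\partial_tU(t)$ we have $Pu_h^\pm=\sqrt h(f_h-U(\pm\tau)f_h)$, and hence:
\[
h^{-1}PZu_h^\pm=h^{-1/2}Zf_h-h^{-1/2}ZU(\pm\tau)f_h+h^{-1}[P,Z]u_h^\pm.
\]
In $L^{2,1}$ we have $Zf_h=f_h+O(h)$, and the last term is $-i\Opw(H_p\zeta)u_h^\pm+O(h^2)$. By lemma \ref{clock} the symbol $(\jap x\zeta)\circ\phi^{\pm\tau}$ vanishes on $\Uc$. So by \eqref{egorov}, in $L^2$:
\[
\jap xZU(\pm\tau)f_h=U(\pm\tau)\Opw\big((\jap x\zeta)\circ\phi^{\pm\tau}\big)f_h+O(h)=O(h).
\]
This proves \eqref{local-eq}.

\step{3.} As $(1-Z)\Opw(q)f_h=O(h)$, we can remove $Z$ in \eqref{local-flux}. The left-hand side then becomes $2\Re\int_0^{\tau/h}k_h(q,s)\,ds$, which goes to $\int q\,d\nu$ by proposition \ref{correlation}.
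\end{proof}

\section{Convergence and characterization of the measure}\label{sec-proof}

The behavior at infinity only enters through the following proposition, which we prove in section \ref{sec-incoming}.

\begin{proposition}\label{incoming}
Assume that $g_h=\Opw(c)\varphi_h+o(1)$ in $L^{2,1}$, where $\varphi_h$ is bounded in $L^2$ and $c\in\test$ is supported in $\{\abs x<R\}$ for some $R\geq R_0$. Then every measure of $v_h=h\Rc g_h$ vanishes on $\G_-(R,0)$.
\end{proposition}

\begin{proof}[Proof of theorem \ref{main}]
{\bf 1. Boundedness of the solution.} We set $v_h=\tilde u_h-Zu_h^+$. By \eqref{left-inverse} we have $v_h=h\Rc g_h$ with $g_h=h^{-1/2}f_h-h^{-1}(P-hW_h)Zu_h^+$. According to \eqref{local-eq}:
\begin{equation}\label{def-g}
g_h=\Opw(c)u_h^++o(1)\quad\text{in }L^{2,1},\qquad\text{where }c=iH_p\zeta+W\zeta.
\end{equation}
So $g_h$ is bounded in $L^{2,1}$, and by \eqref{resolvent} the families $v_h$ and $\tilde u_h$ are bounded in $L^{2,-1}$.

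From any sequence $h\to0$ we extract a subsequence along which $\tilde u_h$ and $v_h$ have measures $\mu$ and $m$. By proposition \ref{localization}, $u_h$ also has measure $\mu$. By lemma \ref{flux} both measures are supported in $p^{-1}(\{E_0\})$. They coincide outside $\supp\zeta$, so by proposition \ref{incoming} they both vanish on $\G_-(R,0)$ for large $R$. In particular $\mu$ satisfies (i) and (ii).

\step{2. The measures $m$ and $\mu^+$ are singular with respect to $\mu^-$.} The set $\Lambda=\bigcup_{t\geq0}\phi^t(N_0)$ is a countable union of compact sets, is invariant in the future and contains $\supp\mu^+$. Let $\lambda=(H_p+2\gamma)m$. For real $q\in\test$, lemma \ref{flux} and \eqref{def-g} give:
\[
\abs{\lambda(q)}\leq C\limsup\nr{\Opw(q)g_h}_1=C\nr{\jap xcq}_{L^2(\mu^+)}.
\]
Thus $\lambda$ is a finite measure supported in $\supp\mu^+$. If $q$ is the indicator function of a bounded Borel set disjoint from $\Lambda$, then $q_t=0$ on $\Lambda$ for all $t\geq0$, and $\int q\,dm=0$ by proposition \ref{transport}. This proves that $m$ is carried by $\Lambda$.

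On the other hand, let $(z,\xi)\in N_0$ and assume that $\phi^{-t}(z,\xi)\in\Lambda$ for some $t>0$. Then $\phi^{-s}(z,\xi)\in N_0$ for some $s>0$, and by time reversal $(z,-\xi)\in\Phi_0$. Since $\tilde\sigma$ is invariant under $\xi\mapsto-\xi$, assumption \eqref{no-return} shows that these points form a set of $\nu$-measure zero. Hence $\mu^-(\Lambda)=0$.

\step{3. The Liouville equation.} Let $q\in\test$ be real and $Q=\Opw(q)$. Lemma \ref{flux} applied to $\tilde u_h=Zu_h^++v_h$, together with \eqref{local-flux}, gives:
\[
\int(-H_p+2\gamma)q\,d\mu=\int q\,d\nu+\lim2\Im\big\langle Qv_h,h^{-1/2}f_h\big\rangle.
\]
In the last term we use \eqref{local-eq} for the backward solution:
\[
\big\langle Qv_h,h^{-1/2}f_h\big\rangle=\innp{h^{-1}ZPQv_h-i\Opw(H_p\zeta)Qv_h}{u_h^-}+o(1).
\]
Since $h^{-1}PQv_h=h^{-1}[P,Q]v_h+Q(W_hv_h+g_h)$, we obtain with \eqref{def-g}:
\[
\big\langle Qv_h,h^{-1/2}f_h\big\rangle=\innp{\Opw\big((W-iH_p)(\zeta q)\big)v_h}{u_h^-}+\innp{\Opw(\zeta qc)u_h^+}{u_h^-}+o(1).
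\]
Both terms go to $0$ by step 2 and lemma \ref{orthogonal}. So $\mu$ satisfies (iii).

\step{4. Conclusion.} By proposition \ref{transport} with $\lambda=\nu$, any Radon measure which satisfies (i), (ii) and (iii) is given by \eqref{formula}. This proves uniqueness. It also shows that $\mu$ does not depend on the subsequence, so the whole family converges.
\end{proof}

\section{Estimate in the incoming region}\label{sec-incoming}

We apply \eqref{commutator} with a symbol which decreases along the flow. The absorption then has the same sign as the commutator, and this is why a long range $V_2$ causes no difficulty.

\begin{proof}[Proof of proposition \ref{incoming}]
{\bf 1.} Let $\psi\in C_0^\infty(]\frac34E_0,2E_0[)$ be nonnegative with $\psi(E_0)=1$. Let $\chi_1(r)=e^{-1/(r-R)}$ for $r>R$ and $\chi_1(r)=0$ otherwise. Let $\chi_2\in C^\infty(\R)$ be nonincreasing, equal to $1$ on $]-\infty,-\frac12\sqrt{E_0}]$, positive on $]-\infty,0[$ and zero on $[0,+\infty[$. With $\xi_r=x\cdot\xi/\abs x$ we set:
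\[
a=\psi(p)\,\chi_1(\abs x)\,\chi_2(\xi_r).
\]
Since $\xi$ is bounded on $\supp a$, we have $a\in\Sc_0$ and $H_pa\in\Sc_{-1}$. We compute:
\[
H_pa=\psi(p)\left(2\xi_r\,\chi_1'(\abs x)\chi_2(\xi_r)+\chi_1(\abs x)\chi_2'(\xi_r)\,\frac{2p-2\xi_r^2-2V_1-x\cdot\nabla V_1}{\abs x}\right).
\]
Where $\psi\chi_1\chi_2'\neq0$ we have $2p\geq\frac32E_0$ and $2\xi_r^2\leq\frac12E_0$, so the numerator is positive by \eqref{R0}. Therefore $-aH_pa\geq0$ everywhere, and $-aH_pa>0$ on the open set $\Omega=\G_-(R,0)\cap\{\psi(p)>0\}$. Let $q\in C_0^\infty(\Omega)$ be nonnegative. After multiplying it by a positive constant we can assume that $q\leq-2aH_pa$.

\step{2.} Let $M=\Opw(a)$, which is selfadjoint and maps $L^2$ to $H^2$. For $\varepsilon>0$ we set $E=E_h+i\varepsilon$ and $v=h(H_h-E)^{-1}g_h\in H^2$. With $\alpha=\frac{1+\rho}2\in\,]\frac12,1]$, estimate \eqref{resolvent} gives $\nr v_{-1}\leq\nr v_{-\alpha}\leq C$. Here and below the constants do not depend on $h$ and $\varepsilon$.

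The identity $\frac ih[-h^2\Delta,M]=\Opw(2\xi\cdot\partial_xa)$ is exact, so the symbolic calculus gives $\frac ih[P,M^2]-\Opw(2aH_pa)\in h\Psi_{-2}$. By the sharp G\aa rding inequality for the symbol $-2aH_pa-q$:
\[
\innp{-\tfrac ih[P,M^2]v}v\geq\innp{\Opw(q)v}v-Ch.
\]
Since $\gamma_E\geq0$ and $[M,V_2]\in h\Psi_{-1-\rho}$, we also have:
\[
\Re\innp{M^2v}{\gamma_Ev}=\innp{Mv}{\gamma_EMv}+\Re\innp{Mv}{[M,V_2]v}\geq-Ch\nr v_{-\alpha}^2.
\]
Hence \eqref{commutator} with $Q=M^2$ yields:
\[
\innp{\Opw(q)v}v\leq Ch+C\Vert M^2g_h\Vert_1.
\]

\step{3.} Letting $\varepsilon\to0$, we get the same inequality for $v_h$. Its right-hand side goes to $0$ with $h$, because $a$ and $c$ have disjoint supports. So any measure of $v_h$ vanishes on $\Omega$. By lemma \ref{flux} it is supported in $p^{-1}(\{E_0\})$, and hence it vanishes on $\G_-(R,0)$.
\end{proof}

\end{document}
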